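# A short proof of scattering for the one-dimensional NLS with a repulsive inhomogeneous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Murphy used concentration-compactness to prove large-data $H^1$ scattering for $iu_t+u_{xx}=a(x)|u|^pu$ with $a$ nonnegative and repulsive. We give a short direct proof under weaker hypotheses. Nakanishi's Morawetz estimate yields a time $T$ at which the whole forward free evolution of $u(T)$ is small in $L^\infty$. One continuity argument then gives scattering. The only result we quote is the linear Strichartz estimate. The method also gives Baker's two-dimensional theorem.

## 1. Introduction

Consider

$$
iu_t+\Delta u=a(x)|u|^pu,\qquad u(0)=u_0. \tag{1}
$$

**Theorem 1.** *Let $p>2$, and let $a\in W^{1,\infty}(\mathbb R)$ satisfy $a\ge0$ and $xa'(x)\le0$. If $p\le4$, assume also that $a,a'\in L^1$. Then for every $u_0\in H^1(\mathbb R)$, equation (1) has a unique solution $u\in C(\mathbb R;H^1)$, and there exist $u_\pm\in H^1$ such that*

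$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0 .
$$

### Previous results

For $a\equiv1$ and $p>4$, the theorem is due to Nakanishi [11], who combined a time-dependent Morawetz estimate with induction on energy. Simpler proofs of that case use interaction Morawetz estimates [5, 6, 12]. These rely on translation invariance, and the authors of [2] report being unable to extend them to (1).

For variable $a$, the theorem is due to Baker and Murphy [2, Theorem 1.1]. They assume in addition that $a'(x)\to0$ as $|x|\to\infty$, and remark that this assumption could be removed with further work. Their proof uses:

- a linear profile decomposition and a stability theory;
- nonlinear profiles, including profiles far from the origin, for which the constant-coefficient scattering theorem is an input;
- a Palais–Smale argument, based on local smoothing, that produces a compact solution;
- Nakanishi's estimate, to exclude that solution.

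To our knowledge, this is the only previous proof. Baker [1] later treated dimension two by the same scheme.

### What is new

We keep the Morawetz estimate, which we reprove, and replace the rest of this scheme by one observation (Lemma 3). Write

$$
J_t=x+2it\partial_x .
$$

At a well-chosen time $T$, cut $u(T)$ at $|x|\sim KT$, with $K$ large.

- The inner piece $f$ has $\|J_Tf\|_2\ll T$, by the Morawetz estimate.
- The outer piece has small mass, because mass travels at bounded average speed.

The free flow preserves both kinds of smallness, and each implies smallness in $L^\infty$ at all later times. From time $T$ on, the problem is therefore perturbative.

The proof treats both ranges of $p$ together and does not need $a'\to0$. It contains the case $a\equiv1$ instead of using it. The compactness method of [2] also yields a spacetime bound that is uniform over bounded sets of data. That bound is not part of the theorem stated there, and we do not claim it.

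The individual tools are classical. Lemma 2 is Nakanishi's estimate, adapted to repulsive $a$ in [2]. The use of $J_t$ to obtain decay goes back to Ginibre and Velo [8]. The exterior mass bound is standard; see for example [9, Section 2]. Looking for a late time with small free evolution is also the strategy of the scattering criteria in [13, 7]. Those criteria estimate the past Duhamel integral using integrable dispersive decay, which fails in one dimension. Our argument does not estimate the past Duhamel integral.

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 gives an extension.

## 2. Standard facts

We write $\|\cdot\|_r$ for the $L^r_x$ norm and $F=F(u)=a|u|^pu$. Integrating $(|h|^2)'$ from both ends of the line gives

$$
\|h\|_\infty^2\le\|h\|_2\|h'\|_2,\qquad h\in H^1(\mathbb R). \tag{2}
$$

**Strichartz estimate.** Let $w(t)=e^{i(t-T)\Delta}f-i\int_T^te^{i(t-s)\Delta}H(s)\,ds$. On any time interval starting at $T$, and for $4\le q\le\infty$,

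$$
\|w\|_{L^\infty_tH^1}+\|w\|_{L^4_tW^{1,\infty}}+\|w\|_{L^q_tL^\infty}
\le C\big(\|f\|_{H^1}+\|H\|_{L^{4/3}_tW^{1,1}}\big), \tag{3}
$$

with an absolute constant $C$. The bounds on the first two terms are the Strichartz estimates [3, Theorem 2.3.3] for the pairs $(\infty,2)$ and $(4,\infty)$, applied to $w$ and $w_x$. The third follows from these by (2) and Hölder's inequality in time.

**Local solutions.** The function $z\mapsto|z|^pz$ is $C^2$, and $a\in W^{1,\infty}$. By (2), the map $F:H^1\to H^1$ is therefore Lipschitz on bounded sets. Picard iteration in Duhamel's formula gives a unique maximal solution $u\in C_tH^1$, which is global if its $H^1$ norm stays bounded.

**Local conservation laws.** Put $\rho=|u|^2$, $j=2\operatorname{Im}(\bar uu_x)$ and $G=|u|^{p+2}$. Differentiating with $u_t=iu_{xx}-iF$ gives

$$
\rho_t+j_x=2\operatorname{Im}(\bar uF),\qquad
j_t=\rho_{xxx}-4(|u_x|^2)_x+2\operatorname{Re}(\bar Fu_x-\bar uF_x).
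$$

These identities hold in distributions. Indeed, the computation is valid for the spatial mollifications of $u$ and $F$, and these converge in $C_tH^1$. Now $\bar uF=aG$ is real, and

$$
2\operatorname{Re}(\bar Fu_x-\bar uF_x)=4\operatorname{Re}(\bar Fu_x)-2(aG)_x=\tfrac4{p+2}aG_x-2(aG)_x .
$$

Hence

$$
\rho_t=-j_x,\qquad
j_t=\rho_{xxx}-4(|u_x|^2)_x-\tfrac{2p}{p+2}(aG)_x-\tfrac4{p+2}a'G. \tag{4}
$$

Since $\rho,j,|u_x|^2,G\in C_tL^1$, we may test (4) against any smooth function that is bounded together with its derivatives. In particular, the mass $\int\rho\,dx$ is conserved.

**Global solutions.** We have $e^{-it\Delta}u\in C^1_tH^1$, with derivative $-ie^{-it\Delta}F$. Also $u\in C^1_tH^{-1}$ and $F\in C_tH^1$. Therefore

$$
\frac d{dt}\frac12\|u_x\|_2^2=\operatorname{Im}\int\bar u_xF_x\,dx,\qquad
\frac d{dt}\int\frac{aG}{p+2}\,dx=\operatorname{Re}\langle F,u_t\rangle=-\operatorname{Im}\int\bar u_xF_x\,dx .
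$$

So the energy is conserved. As $a\ge0$, the solution is global and

$$
A:=\sup_t\|u(t)\|_{H^1}<\infty .
$$

From now on, constants depend only on $p$, $a$ and $A$.

## 3. Proof of scattering

### Step 1. The Morawetz estimate

**Lemma 2.** *For every $K\ge1$,*

$$
\liminf_{t\to\infty}\ t^{-1}\|J_tu(t)\|_{L^2(|x|\le Kt)}=0 .
$$

*Proof.* For $t\ge1$, let $b=\sqrt{t^2+x^2}$ and

$$
M(t)=\int(b_t\rho+b_xj)\,dx .
$$

Since $|b_t|,|b_x|\le1$, we have $|M(t)|\lesssim1$. By (4),

$$
M'=\int\big(b_{tt}\rho+2b_{tx}j+4b_{xx}|u_x|^2\big)\,dx
+\int\frac{2p\,ab_{xx}-4a'b_x}{p+2}\,G\,dx-\int b_{xxxx}\,\rho\,dx .
$$

Here

$$
b_x=\frac xb,\qquad b_{tt}=\frac{x^2}{b^3},\qquad b_{tx}=-\frac{tx}{b^3},\qquad b_{xx}=\frac{t^2}{b^3},\qquad |b_{xxxx}|\lesssim t^{-3}.
$$

The first integrand equals

$$
b^{-3}\big(x^2\rho-2txj+4t^2|u_x|^2\big)=b^{-3}|J_tu|^2 .
$$

The second is nonnegative, because $a\ge0$ and $xa'\le0$. The third integral is $O(t^{-3})$. Integrating in time gives

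$$
\int_1^\infty\!\!\int\frac{|J_tu|^2}{b^3}\,dx\,dt<\infty .
$$

Since $b\le2Kt$ when $|x|\le Kt$, it follows that

$$
\int_1^\infty\Big(t^{-1}\|J_tu(t)\|_{L^2(|x|\le Kt)}\Big)^2\,\frac{dt}t<\infty .
$$

This proves the lemma, because $\int_1^\infty dt/t=\infty$. ∎

### Step 2. A time with small forward free evolution

**Lemma 3.**

$$
\liminf_{T\to\infty}\ \sup_{t\ge T}\|e^{i(t-T)\Delta}u(T)\|_\infty=0 .
$$

*Proof.* Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi(0)=1$. For $K,T\ge1$, put $R=KT$ and $\chi_R(x)=\chi(x/R)$. Split

$$
u(T)=f+g,\qquad f=\chi_Ru(T),\qquad g=(1-\chi_R)u(T).
$$

Both pieces are bounded in $H^1$, uniformly in $K$ and $T$.

*The inner piece.* We use the two identities

$$
J_t=e^{ix^2/4t}\,(2it\partial_x)\,e^{-ix^2/4t},\qquad J_te^{i(t-T)\Delta}=e^{i(t-T)\Delta}J_T .
$$

The first is the product rule, and the second follows by taking Fourier transforms. By the first identity, (2) applied to $e^{-ix^2/4t}h$ reads

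$$
\|h\|_\infty^2\le(2t)^{-1}\|h\|_2\|J_th\|_2 .
$$

Take $h=e^{i(t-T)\Delta}f$, so that $\|J_th\|_2=\|J_Tf\|_2$ by the second identity. Since $J_Tf=\chi_RJ_Tu(T)+2iT(\chi_R)'u(T)$, we obtain, for all $t\ge T$,

$$
\|e^{i(t-T)\Delta}f\|_\infty^2\le\frac{\|f\|_2\|J_Tf\|_2}{2T}
\lesssim\frac{\|J_Tu(T)\|_{L^2(|x|\le KT)}}T+\frac1{KT}. \tag{5}
$$

*The outer piece.* Test $\rho_t=-j_x$ against $(1-\chi_R)^2$ and integrate over $[0,T]$. The derivative of this test function is $O(1/R)$, and $\|j\|_1\lesssim1$. Thus

$$
\|g\|_2^2\le\|(1-\chi_R)u_0\|_2^2+CT/R .
$$

By (2), for all $t$,

$$
\|e^{i(t-T)\Delta}g\|_\infty^2\le\|g\|_2\|g'\|_2\lesssim\|(1-\chi_{KT})u_0\|_2+K^{-1/2}. \tag{6}
$$

Fix $K$, and let $T\to\infty$ along a sequence given by Lemma 2. The right side of (5) tends to zero. So does the first term on the right of (6), by dominated convergence. Hence

$$
\liminf_{T\to\infty}\ \sup_{t\ge T}\|e^{i(t-T)\Delta}u(T)\|_\infty^2\lesssim K^{-1/2}.
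$$

Let $K\to\infty$. ∎

### Step 3. The continuity argument

Set $m=p$ if $2<p\le4$, and $m=p-2$ if $p>4$. In both cases $m>2$, and

$$
\int(a+|a'|)|u|^p\,dx\lesssim\|u\|_\infty^m .
$$

In the first case this uses $a,a'\in L^1$. In the second it uses $a,a'\in L^\infty$ and $\|u\|_2\le A$. Since $|F|+|F_x|\lesssim(a+|a'|)|u|^p(|u|+|u_x|)$, we get

$$
\|F\|_{W^{1,1}}\lesssim\|u\|_\infty^m\|u\|_{W^{1,\infty}}. \tag{7}
$$

The same pointwise bound gives $\|F\|_{W^{1,1}}\lesssim\|u\|_\infty^{p-1}\|u\|_{H^1}^2\lesssim1$.

Let $0<\varepsilon<1$ and $v(t)=e^{i(t-T)\Delta}u(T)$. By (3), Lemma 3 and the inequality $m>2$, we can choose $T$ so that, on $[T,\infty)$,

$$
\|v\|_{L^{2m}_tL^\infty}\le\|v\|_{L^4_tL^\infty}^{2/m}\,\|v\|_{L^\infty_tL^\infty}^{1-2/m}\le\varepsilon .
$$

Define

$$
N(\tau)=\|F\|_{L^{4/3}([T,\tau];W^{1,1})},\qquad\tau\ge T .
$$

This function is finite and continuous, and $N(T)=0$. Applying (3) to $u-v$ and to $u$ on $[T,\tau]$ gives

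$$
\|u\|_{L^{2m}_tL^\infty}\lesssim\varepsilon+N(\tau),\qquad
\|u\|_{L^4_tW^{1,\infty}}\lesssim1+N(\tau).
$$

By (7) and Hölder's inequality with $\frac34=\frac12+\frac14$,

$$
N(\tau)\le C_0\,(\varepsilon+N(\tau))^m\,(1+N(\tau)), \tag{8}
$$

where $C_0$ is independent of $\varepsilon$, $T$ and $\tau$.

Take $\varepsilon$ so small that $2^{m+1}C_0\varepsilon^{m-1}<1$. Then (8) excludes the value $N(\tau)=\varepsilon$. By continuity, $N(\tau)<\varepsilon$ for all $\tau$, so $F\in L^{4/3}([T,\infty);W^{1,1})$.

Finally, Duhamel's formula and (3) give, for $t_2>t_1\to\infty$,

$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}
\lesssim\|F\|_{L^{4/3}([t_1,t_2];W^{1,1})}\longrightarrow0 .
$$

Thus $e^{-it\Delta}u(t)$ converges in $H^1$ to some $u_+$, which is scattering as $t\to+\infty$. The function $\overline{u(-t)}$ solves the same equation, so $u$ also scatters as $t\to-\infty$. This proves Theorem 1. ∎

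## 4. Extension: slower decay and two dimensions

This section is not needed for Theorem 1.

**Theorem 4.** *Let $d\in\{1,2\}$, $1<\sigma\le\infty$ and $p>\frac4d-\frac2\sigma$. Suppose that $a,\nabla a\in L^\sigma\cap L^\infty(\mathbb R^d)$, $a\ge0$ and $x\cdot\nabla a\le0$. Then every $H^1$ solution of (1) is global and scatters in $H^1$ in both time directions.*

For $d=2$ this contains the main theorem of [1]: take $\sigma=\infty$ if $p>2$, and $\sigma$ close to $1$ if $0<p\le2$. It also removes the assumption in [1] that the radial limits of $a$ depend continuously on the direction.

*Proof.* Here we quote the standard subcritical Cauchy theory ([10], [3, Chapter 4]). There is a unique global solution $u\in C_tH^1$. It conserves mass and energy, so it is bounded in $H^1$. It lies in $L^\gamma_{\rm loc}W^{1,r}$ whenever $2\le r<\infty$ and $\frac2\gamma=d(\frac12-\frac1r)$.

Define

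$$
\frac{p+2}r=1-\frac1\sigma,\qquad\delta=d\Big(\frac12-\frac1r\Big),\qquad\gamma=\frac2\delta,\qquad q=\frac p{1-\delta}.
$$

The hypotheses give $\frac2{p+2}<\delta<1$. Hence $2<\gamma<p+2<q<\infty$.

*Step 1.* With $j=2\operatorname{Im}(\bar u\nabla u)$, the laws (4) become $\rho_t=-\nabla\cdot j$ and

$$
j_t=\nabla\Delta\rho-4\nabla\cdot\operatorname{Re}(\nabla\bar u\otimes\nabla u)-\tfrac{2p}{p+2}\nabla(aG)-\tfrac4{p+2}G\nabla a .
$$

Mollification justifies them as before, since $u\in L^2_{\rm loc}W^{1,p+2}$ and $F\in L^2_{\rm loc}W^{1,(p+2)'}$.

The weight $b=\sqrt{t^2+|x|^2}$ satisfies $\nabla^2b\ge t^2b^{-3}I$ and $|\Delta^2b|\lesssim t^{-3}$. With $J_t=x+2it\nabla$, the computation in Lemma 2 therefore gives

$$
\frac d{dt}\int(b_t\rho+\nabla b\cdot j)\,dx\ge\int\frac{|J_tu|^2}{b^3}\,dx-Ct^{-3}.
$$

So Lemma 2 holds.

*Step 2.* Split $u(T)=f+g$ as in Lemma 3, with $\chi$ supported in the unit ball. Replace (2) by the Gagliardo–Nirenberg inequality $\|h\|_r\lesssim\|h\|_2^{1-\delta}\|\nabla h\|_2^\delta$. For $v(t)=e^{i(t-T)\Delta}u(T)$, this gives

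$$
\sup_{t\ge T}\|v(t)\|_r\lesssim\big(T^{-1}\|J_Tf\|_2\big)^\delta+\|g\|_2^{1-\delta}.
$$

The bounds on $J_Tf$ and $g$ are unchanged, so the right side can be made arbitrarily small. By Strichartz, $\|v\|_{L^\gamma_tL^r}\lesssim1$. Since $q>\gamma$, for any $\varepsilon>0$ we can choose $T$ with $\|v\|_{L^q([T,\infty);L^r)}\le\varepsilon$.

*Step 3.* We use the small-data argument of Cazenave and Weissler [4]. We have

$$
\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-\delta},\qquad\|F\|_{r'}\le\|a\|_\sigma\|u\|_r^{p+1}.
$$

Let $Z(\tau)=\|u\|_{L^q([T,\tau];L^r)}$. Since $p/q=1-\delta$ and $q>p+1$, the Hardy–Littlewood–Sobolev inequality gives $Z\le\varepsilon+CZ^{p+1}$. For small $\varepsilon$, continuity yields $Z(\tau)\le2\varepsilon$ for all $\tau$.

Next, $\frac1{\gamma'}=\frac pq+\frac1\gamma$. By Hölder and Strichartz on $[T,\tau]$,

$$
\|F\|_{L^{\gamma'}_tW^{1,r'}}\lesssim\varepsilon^p\|u\|_{L^\gamma_tW^{1,r}}
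\lesssim\varepsilon^p\big(1+\|F\|_{L^{\gamma'}_tW^{1,r'}}\big).
$$

These norms are finite, so for small $\varepsilon$ we can absorb the last term and let $\tau\to\infty$. Thus $F\in L^{\gamma'}([T,\infty);W^{1,r'})$, and scattering follows as at the end of Section 3. ∎
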